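\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\rH}{{\mathrm H}}
\newcommand{\nr}{{\mathrm{nr}}}
\DeclareMathOperator{\Am}{Am}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[Brauer group via fixed loci]{Unramified Brauer group of quotient
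spaces via fixed loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that the unramified Brauer group of the
quotient of a rational variety by a finite group can be computed by an
algorithm. Ramification is tested by restricting cocycles to fixed loci,
with no change of birational model.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Fix an algebraically closed field $k$ of characteristic zero, a smooth
projective rational variety $V$ over $k$, and a generically free action of
a finite group $G$ on $V$. Put
\[ L=k(V),\qquad K=L^G. \]
The \emph{unramified Brauer group} $\Br_\nr(K)$ obstructs the stable
rationality of $K$; see \cite{CTS} for background. Its definition imposes
one condition for each divisorial valuation of $K$, and to compute it one
has to reduce to finitely many conditions. Several reductions are known.
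\begin{itemize}
\item[(1)] For linear actions, Bogomolov \cite{Bog} expressed
$\Br_\nr(K)$ in terms of the bicyclic subgroups of $G$. Saltman
\cite{Sal} did the same for multiplicative actions.
\item[(2)] The main result of Kresch and Tschinkel \cite[Sect.~8]{KT} is a
procedure for arbitrary $V$. It starts from the Brauer group of the stack
$[V/G]$ (see also \cite{PZ}) and applies destackification \cite{Bergh},
\cite{BR}. Residues on the resulting model are found in two stages, linked
by an auxiliary Kummer extension.
\item[(3)] Loughran and Santens \cite[Thm.~5.19]{LS} proved a purity
theorem for smooth proper tame Deligne--Mumford stacks over any field: a
Brauer class is unramified if and only if it is unramified along every
\emph{sector}, i.e., component of the cyclotomic inertia stack. They work
with root stacks and the valuative criterion of \cite{BV}, and obtain an
effective method for classifying stacks.
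\end{itemize}

The purpose of this note is a short proof of the result in (2). We consider
the group
\[ \Br(V,G):=\ker\big(\rH^2(G,L^\times)\to \rH^2(G,\Div(V))\big). \]
It is finite, and linear algebra over $\Z$ produces cocycles for its
elements. Let $1\ne g\in G$ have order $n$, let $F$ be a component of the
fixed locus $V^g$, and let $Z$ be the stabilizer of $F$ in the centralizer
of $g$. A class in $\Br(V,G)$ restricts on $F$ to the class of a
$2$-cocycle $c$ of $Z$ with values in $k(F)^\times$. We show that the class
is unramified if and only if, for each $(g,F)$, the equations
\begin{equation}
\label{eqn.test}
f^n=\prod_{i=0}^{n-1}c(g^i,g),\qquad
\frac{h(f)}{f}=\frac{c(h,g)}{c(g,h)}\quad (h\in Z)
\end{equation}
have a solution $f\in k(F)^\times$. So the test consists of extracting one
root and checking finitely many identities.

The stacks $[F/Z]$ are the nontrivial sectors of $[V/G]$, and this
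criterion is a cocycle counterpart of (3); the principle that sectors
detect ramification is due to Loughran and Santens. The contribution here
is the direct proof and the resulting procedure. The proof uses no stacks,
no purity theorem, and no resolution of $V/G$. It rests on Witt's
description of the Brauer group of $\kappa((s))$, and on the remark that
\eqref{eqn.test} makes $f$ integral over any ring containing the values of
$c$. The use of decomposition and inertia groups goes back to \cite{Bog},
and the test valuations are the monomial valuations of Ito and Reid
\cite{IR}.

Section \ref{sect:gen} fixes conventions, and Section \ref{sect:val}
contains two lemmas on valuations. The criterion and the procedure are
established in Section \ref{sect:main}. As applications we recover
Bogomolov's formula (Section \ref{sect:basic}) and the formulas of
\cite{KT} for projective spaces, Grassmannians, and flag varieties, one of
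which needs a correction (Section \ref{sect:flag}).

\section{Generalities}
\label{sect:gen}

The group $G$ acts on $V$ on the right, and on $L$ on the left. Since the
characteristic is zero, the fixed loci $V^g$ are smooth. A \emph{sector}
will mean a pair $(g,F)$ with $1\ne g\in G$ and $F$ a component of $V^g$.
We write $Z(g,F)$ for the stabilizer of $F$ in the centralizer of $g$.

\subsection*{Group cohomology}
By Shapiro's lemma, a permutation module of a finite group has vanishing
$\rH^1$. We also use the correspondence between $\rH^2$ and group
extensions \cite[\S IV.3]{Brown}.

\begin{lemm}
\label{lem.inflation}
Let $Z$ be a finite group, $g\in Z$ a central element of order $n$, and $M$
a multiplicatively written $Z$-module on which $g$ acts trivially. Let
$\beta\in \rH^2(Z,M)$ be the class of a cocycle $c$.
\begin{itemize}
\item[(i)] The class $\beta$ is inflated from $Z/\langle g\rangle$ if and
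only if \eqref{eqn.test} has a solution $f\in M$.
\item[(ii)] Let $M\subset M'$, where $g$ acts trivially on the $Z$-module
$M'$ and $M'/M$ is torsion-free. If the image of $\beta$ in $\rH^2(Z,M')$
is inflated from $Z/\langle g\rangle$, then so is $\beta$.
\end{itemize}
\end{lemm}

\begin{proof}
Let $E$ be the extension of $Z$ by $M$, with lifts $e_h$ of $h\in Z$
satisfying $e_he_{h'}=c(h,h')e_{hh'}$. For $f\in M$, the element
$z=f^{-1}e_g$ commutes with $M$. The equations \eqref{eqn.test} say that
$z^n=1$ and that $z$ commutes with every $e_h$. If they hold, then
$E/\langle z\rangle$ is an extension of $Z/\langle g\rangle$ by $M$ whose
pullback is $E$. Conversely, in a pullback
$\overline{E}\times_{Z/\langle g\rangle}Z$ the element $(1,g)$ is a central
lift of $g$ of order $n$. This proves (i). For (ii), a solution $f\in M'$
has $f^n\in M$, hence $f\in M$.
\end{proof}

\subsection*{Fields}
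A valuation of a function field over $k$ of transcendence degree $d$ is
\emph{divisorial} if it is discrete of rank one, trivial on $k$, and has
residue field of transcendence degree $d-1$. The divisorial valuations of
$K$ are exactly the restrictions of those of $L$.

For a divisorial valuation $w$ of $L$ we write $\cO_w$ for the valuation
ring and $\lambda_w$ for the residue field. The decomposition group $Z_w$
is the stabilizer of $w$, and the inertia group $I_w$ is the kernel of its
action on $\lambda_w$. The action on a uniformizer, modulo its square,
embeds $I_w$ in the roots of unity of $k$, compatibly with conjugation by
$Z_w$ \cite[\S IV.2]{Serre}. So $I_w$ is cyclic and central in $Z_w$.

\subsection*{Unramified classes}
For a field $\kappa$ of characteristic zero, Witt's theorem
\cite[\S XII.3]{Serre} gives an exact sequence
\begin{equation}
\label{eqn.Witt}
0\to \Br(\kappa)\to \Br(\kappa((s)))\stackrel{\partial}\to
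\rH^1(\kappa,\Q/\Z)\to 0,
\end{equation}
in which the first map is extension of scalars. The residue $\partial_\nu$
at a divisorial valuation $\nu$ of $K$ is obtained by completing at $\nu$
and applying $\partial$. The group $\Br_\nr(K)$ is the intersection of the
kernels of all $\partial_\nu$. It is functorial in $K$ and vanishes for
purely transcendental extensions of $k$ \cite[Sect.~5]{CTS}. As $V$ is
rational, this gives
\begin{equation}
\label{eqn.split}
\Br_\nr(K)\subset \ker\big(\Br(K)\to \Br(L)\big)=\rH^2(G,L^\times).
\end{equation}

\subsection*{Specialization}
Let $\cO$ be a regular local ring with fraction field $L$, preserved by a
subgroup $H\subseteq G$. Since $\cO$ is factorial,
$L^\times/\cO^\times=\Div(\cO)$ is a permutation module, and
\begin{equation}
\label{eqn.local}
0\to \rH^2(H,\cO^\times)\to \rH^2(H,L^\times)\to \rH^2(H,\Div(\cO))
\end{equation}
is exact. Take $H$ to be the full stabilizer of $\cO$. We say that
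$\alpha\in \rH^2(G,L^\times)$ is \emph{defined} at $\cO$ if $\alpha|_H$
lies in $\rH^2(H,\cO^\times)$. Reduction to the residue field then gives
the \emph{specialization} of $\alpha$. By the injectivity in
\eqref{eqn.local}, its restriction to a subgroup $H'\subseteq H$ can be
computed from any $\cO^\times$-valued cocycle representing $\alpha|_{H'}$.
We denote the specializations at $\cO_w$ and at the local ring $\cO_{V,F}$
of a subvariety $F$ by $\alpha_w$ and $\alpha_F$.

\begin{lemm}
\label{lem.defined}
A class in $\Br(V,G)$ is defined at every point of the scheme $V$.
Conversely, a class in $\rH^2(G,L^\times)$ that is defined at every point
of codimension one lies in $\Br(V,G)$.
\end{lemm}

\begin{proof}
The map $L^\times\to \Div(\cO_{V,x})$ factors through $\Div(V)$, which
gives the first assertion. The second follows from Shapiro's lemma: the
group $\rH^2(G,\Div(V))$ is the sum of the groups
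$\rH^2(G_x,\Div(\cO_{V,x}))$, where $x$ runs over representatives of the
orbits of points of codimension one and $G_x$ is the stabilizer.
\end{proof}

\section{Valuations}
\label{sect:val}

We first express the vanishing of one residue in terms of specialization.

\begin{lemm}
\label{lem.residue}
Let $w$ be a divisorial valuation of $L$ with restriction $\nu$ to $K$, and
let $\alpha\in \rH^2(G,L^\times)$. Then $\partial_\nu(\alpha)=0$ if and
only if $\alpha$ is defined at $w$ and
$\alpha_w\in \rH^2(Z_w,\lambda_w^\times)$ is inflated from $Z_w/I_w$.
\end{lemm}

\begin{proof}
We omit the index $w$ from $Z$, $I$, $\lambda$. The completions form a
Galois extension $\widehat L/\widehat K$ with group $Z$. Let
$\hat\alpha\in \rH^2(Z,\widehat L^\times)\subset \Br(\widehat K)$ be the
image of $\alpha$. Choose a coefficient field $\kappa$, so that
$\widehat K=\kappa((s))$. By Hensel's lemma, the algebraic closure of
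$\kappa$ in $\widehat L$ is a coefficient field of $\widehat L$. It is
stable under $Z$, and we identify it with $\lambda$. Thus
$\widehat L=\lambda((t))$, and $\lambda/\kappa$ is Galois with group $Z/I$.

By \eqref{eqn.Witt}, we have $\partial_\nu(\alpha)=0$ if and only if
$\hat\alpha$ comes from $\Br(\kappa)$. A preimage in $\Br(\kappa)$ must be
split by $\lambda$, because $\widehat L$ splits $\hat\alpha$ and
$\Br(\lambda)\to \Br(\widehat L)$ is injective. So the residue vanishes if
and only if $\hat\alpha$ is in the image of the composite
\[
\rH^2(Z/I,\lambda^\times)\stackrel{\mathrm{inf}}\longrightarrow
\rH^2(Z,\lambda^\times)\to \rH^2(Z,\widehat L^\times).
\]
The unit group of $\lambda[[t]]$ is the product of the $Z$-modules
$\lambda^\times$ and $1+t\lambda[[t]]$. The latter is uniquely divisible,
so it has no higher cohomology. Hence the valuation gives an exact sequence
\[
0\to \rH^2(Z,\lambda^\times)\to \rH^2(Z,\widehat L^\times)\to \rH^2(Z,\Z).
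\]
Comparing with \eqref{eqn.local} for $\cO_w$, we see that $\hat\alpha$ lies
in $\rH^2(Z,\lambda^\times)$ if and only if $\alpha$ is defined at $w$, and
that it is then equal to $\alpha_w$.
\end{proof}

Next we attach a valuation to each sector, as in \cite{IR}.

\begin{lemm}
\label{lem.monomial}
For every sector $(g,F)$ there is a divisorial valuation $w$ of $L$ with
center $F$, such that $Z(g,F)\subseteq Z_w$, $g\in I_w$, and $\lambda_w$ is
purely transcendental over $k(F)$.
\end{lemm}

\begin{proof}
Let $n$ be the order of $g$, and $\zeta$ a primitive $n$th root of unity.
The maximal ideal $\fm$ of $\cO=\cO_{V,F}$ is the sum of its
$g$-eigenspaces. So there is a regular system of parameters $x_1$, \dots,
$x_r$ with
\[ g(x_i)=\zeta^{a_i}x_i,\qquad 1\le a_i\le n. \]
Give $x_i$ the weight $a_i$, and let $J_m\subset \cO$ be the ideal
generated by the monomials of weight at least $m$. Passing to the
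completion $k(F)[[x_1,\dots,x_r]]$, we see that $\bigcap J_m=0$ and that
$\bigoplus J_m/J_{m+1}$ is the weighted polynomial ring
$k(F)[x_1,\dots,x_r]$. This is a domain, so
\[ w(u)=\max\{m\mid u\in J_m\} \]
extends to a discrete valuation of $L$ with center $F$. Its residue field
consists of the quotients of homogeneous polynomials of equal weight. It is
thus generated over $k(F)$ by the lattice of Laurent monomials of weight
zero, and is purely transcendental of transcendence degree $r-1$. In
particular, $w$ is divisorial.

Since $g$ is trivial on $k(F)$, it acts on $J_m/J_{m+1}$ by the scalar
$\zeta^m$. Hence $g\in I_w$. For $h\in Z(g,F)$, the element $h(x_i)\in \fm$
is again a $g$-eigenvector with eigenvalue $\zeta^{a_i}$. So $w(h(x_i))$ is
positive and congruent to $a_i$ modulo $n$, and therefore at least $a_i$.
It follows that $Z(g,F)$ preserves every $J_m$, and thus $w$.
\end{proof}

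\section{General approach via fixed loci}
\label{sect:main}

\subsection*{Criterion}
By Lemma \ref{lem.inflation}, the condition at a sector in the following
theorem is the solvability of \eqref{eqn.test}.

\begin{theo}
\label{thm.criterion}
A class $\alpha\in \Br(K)$ is unramified if and only if it lies in
$\Br(V,G)$ and, for every sector $(g,F)$, with $Z=Z(g,F)$, the class
\[ \alpha_F|_Z\in \rH^2(Z,k(F)^\times) \]
is inflated from $Z/\langle g\rangle$.
\end{theo}

\begin{proof}
Suppose that $\alpha$ is unramified. By \eqref{eqn.split} it lies in
$\rH^2(G,L^\times)$. By Lemma \ref{lem.residue} it is defined at every
prime divisor of $V$, so it lies in $\Br(V,G)$ by Lemma \ref{lem.defined}.
Given a sector $(g,F)$, take $w$ as in Lemma \ref{lem.monomial}. The class
$\alpha_w$ is inflated from $Z_w/I_w$, so $\alpha_w|_Z$ is inflated from
$Z/\langle g\rangle$. Since $\cO_w$ dominates $\cO_{V,F}$, this class is
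the image of $\alpha_F|_Z$ under $k(F)^\times\subset \lambda_w^\times$. The
quotient $\lambda_w^\times/k(F)^\times$ is torsion-free, as $k(F)$ is
algebraically closed in $\lambda_w$. By Lemma \ref{lem.inflation}(ii),
$\alpha_F|_Z$ is inflated from $Z/\langle g\rangle$.

Conversely, suppose that $\alpha$ satisfies the conditions. Let $w$ be any
divisorial valuation of $L$, and let $x\in V$ be its center, which exists
because $V$ is projective. Then $Z_w$ stabilizes $x$, and by Lemma
\ref{lem.defined} we may represent $\alpha|_{Z_w}$ by a cocycle $c$ with
values in $\cO_{V,x}^\times\subset \cO_w^\times$. So $\alpha$ is defined at
$w$. By Lemma \ref{lem.residue} it remains to show that $\alpha_w$ is
inflated from $Z_w/I_w$, and we may suppose $I_w=\langle g\rangle\ne 1$.

The element $g$ acts trivially on $k(x)\subset \lambda_w$, so $x\in V^g$.
As $V^g$ is smooth, $x$ lies on a unique component $F$. The group $Z_w$
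centralizes $g$ and stabilizes $x$, hence $Z_w\subseteq Z(g,F)$. Let
$\beta\in \rH^2(Z_w,\cO_{F,x}^\times)$ be the class of the restriction of
$c$ to $F$. The two maps
\[ k(F)^\times\longleftarrow \cO_{F,x}^\times\longrightarrow
\lambda_w^\times \]
send $\beta$ to $\alpha_F|_{Z_w}$ and to $\alpha_w$. The first of these
classes is inflated from $Z_w/\langle g\rangle$, by hypothesis. Since
$\cO_{F,x}$ is normal, $k(F)^\times/\cO_{F,x}^\times$ is torsion-free. By
Lemma \ref{lem.inflation}(ii), $\beta$ is inflated from
$Z_w/\langle g\rangle$, and hence so is $\alpha_w$.
\end{proof}

\subsection*{Procedure}
The input consists of equations for $V$ and for the action, and a
birational map $V\dashrightarrow \A^d$. (If it is not supplied, such a map
can be found by exhaustive search.) We compute over the algebraic closure
of a finitely generated field of definition. The operations needed are
linear algebra over $\Z$, factorization of polynomials over this field and
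over function fields, and standard computations with ideals, such as
decomposition into irreducible components.

\begin{theo}
\label{thm.algorithm}
The group $\Br(V,G)$ is finite. The three steps below compute its subgroup
$\Br_\nr(K)$, with a representing cocycle for each element. Steps 2 and 3
decide, for any given cocycle, whether its class in $\rH^2(G,L^\times)$ is
unramified.
\end{theo}

\begin{proof}
\emph{Step 1: list the candidates.} As in \cite[Sect.~4]{KT}, we use the
units on an invariant open set. Take a dense open subset of $V$ that is
identified with an open subset of $\A^d$, and let $U$ be the intersection
of its $G$-translates. Then $\Pic(U)=0$. The group $\Lambda=\cO(U)^\times$
is generated by $k^\times$ and the irreducible polynomials $u_1$, \dots,
$u_m$ that define the hypersurfaces in $\A^d\setminus U$. The action of $G$
on $\Lambda$ is found by factoring. Write $\Div(V)=\Div(U)\oplus P$, where
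$P$ is spanned by the finitely many prime divisors in $V\setminus U$. Since
$L^\times/\Lambda=\Div(U)$ is a permutation module, $\rH^2(G,\Lambda)$ is
the kernel of $\rH^2(G,L^\times)\to \rH^2(G,\Div(U))$. Therefore
\begin{equation}
\label{eqn.candidates}
\Br(V,G)=\ker\big(\rH^2(G,\Lambda)\to \rH^2(G,P)\big).
\end{equation}

To pass to finitely generated modules, put $N=|G|$, choose $p\in U(k)$, and
consider the $G$-invariant surjective homomorphism
\[ \tau\colon \Lambda\to k^\times,\qquad
\tau(u)=\Big(\prod_{h\in G}u(ph)\Big)^{N}. \]
Rescale the $u_i$ so that $\tau(u_i)=1$. Then $\Lambda_0=\ker(\tau)$ is the
product of $\mu_{N^2}$ and the free abelian group on the $u_i$. Being the
$N$th power of a homomorphism of $G$-modules, $\tau$ induces zero on
cohomology in positive degrees. So there is an exact sequence
\[ 0\to \Hom(G,k^\times)\to \rH^2(G,\Lambda_0)\to \rH^2(G,\Lambda)\to 0, \]
where a character is sent to the coboundary of a cochain of its $N^2$th
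roots. The group $\rH^2(G,\Lambda_0)$ is finite, and it is computed from
the bar complex by linear algebra over $\Z$. This gives the group
\eqref{eqn.candidates}, with cocycles.

\emph{Step 2: restrict to the fixed loci.} Given a cocycle $c$, solve the
linear system
\[ \dv c(h,h')=D_h+h(D_{h'})-D_{hh'}\qquad (h,h'\in G) \]
for divisors $D_h$. It suffices to search in the direct summand of
$\Div(V)$ spanned by the $G$-orbits of the prime divisors occurring on the
left. A solution exists exactly when the class $\alpha$ of $c$ lies in
$\Br(V,G)$; if there is none, then $\alpha$ is ramified. For each sector
$(g,F)$, choose local equations $t_h\in L^\times$ of $D_h$ at the generic
point of $F$. The cocycle
\[ c(h,h')\,\frac{t_{hh'}}{t_h\,h(t_{h'})}\qquad (h,h'\in Z=Z(g,F)) \]
takes values in $\cO_{V,F}^\times$, and its restriction to $F$ represents
$\alpha_F|_Z$.

\emph{Step 3: test.} For this restricted cocycle, look for a solution
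$f\in k(F)^\times$ of the first equation in \eqref{eqn.test}, by factoring
a polynomial of degree $n$ over $k(F)$. If there is one, check the
remaining equations. The choice of $f$ is immaterial, since two choices
differ by a constant. By Theorem \ref{thm.criterion} and Lemma
\ref{lem.inflation}(i), the class $\alpha$ is unramified if and only if it
passes this test at each of the finitely many sectors.
\end{proof}

\begin{exam}
Let $V$ be the conic bundle over $\PP^1$ with affine equation $yz=p(x)$,
where $p$ is separable of even degree at least $4$, and with smooth fiber
$\Phi$ at infinity. Let $G=\langle g\rangle$ exchange $y$ and $z$. For
distinct roots $a$, $b$ of $p$, consider the normalized cocycle with
$c(g,g)=(x-a)(x-b)$. Its divisor is $D+g(D)$ with $D=E_a+E_b-\Phi$, where
$E_a$ and $E_b$ are components of the fibers over $a$ and $b$. So its class
lies in $\Br(V,G)$. The fixed curve is $y^2=p(x)$, and $(x-a)(x-b)$ is not
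a square in its function field. Hence the class is ramified.
\end{exam}

\section{Basic cases}
\label{sect:basic}

\subsection*{Constant classes}
For $\gamma=[c]\in \rH^2(G,k^\times)$ and commuting $g$, $h\in G$, put
$[g,h]_\gamma=c(g,h)/c(h,g)$. This is the commutator of lifts of $g$ and
$h$ to the central extension defined by $\gamma$.

\begin{coro}
\label{cor.constant}
The image of $\gamma$ in $\Br(K)$ is unramified if and only if
$[g,h]_\gamma=1$ whenever $h$ commutes with $g$ and stabilizes a component
of $V^g$.
\end{coro}

\begin{proof}
The image lies in $\Br(V,G)$. The first equation in \eqref{eqn.test} is
solvable, and its solutions are constant.
\end{proof}

Let $\Am(V,G)$ be the kernel of $\rH^2(G,k^\times)\to \rH^2(G,L^\times)$.
We use the exact sequence
\[ 0\to L^\times/k^\times\to \Div(V)\to \Pic(V)\to 0. \]
It shows that $\Pic(V)^G$ maps onto $\rH^1(G,L^\times/k^\times)$, and hence
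onto $\Am(V,G)$. So $\Am(V,G)$ is the usual Amitsur group of obstructions
to linearizing invariant line bundles. If $\rH^1(G,\Pic(V))=0$, then
$\rH^2(G,L^\times/k^\times)$ injects into $\rH^2(G,\Div(V))$, and we get
\begin{equation}
\label{eqn.constant}
\Br(V,G)=\rH^2(G,k^\times)/\Am(V,G).
\end{equation}
In this case Corollary \ref{cor.constant} determines $\Br_\nr(K)$.

\subsection*{Linear actions}
Let $W$ be a faithful representation and $V=\PP(1\oplus W)$. Then
\eqref{eqn.constant} holds with $\Am(V,G)=0$, and $G$ has a fixed point. So
$\Br_\nr(K)$ consists of the $\gamma$ with $[g,h]_\gamma=1$ for all
commuting $g$, $h$. This is Bogomolov's formula \cite{Bog}.

\begin{exam}
Let the Klein $4$-group act on $\PP^3$ through its regular representation.
There is a fixed point, and the generator of $\Br(V,G)\cong \Z/2\Z$ has
commutator $-1$. So it is ramified. In \cite[Exa.~8.1]{KT} its residues are
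computed after three rounds of blow-ups.
\end{exam}

\section{Flag varieties}
\label{sect:flag}

Let $V=\mathrm{F}\ell(r_1,\dots,r_m;W)$ be the variety of flags of
subspaces of dimensions $0<r_1<\dots<r_m<n$ in an $n$-dimensional vector
space $W$. We allow $m=1$, so that projective spaces and Grassmannians are
included.

\subsection*{Automorphisms}
By \cite{Chow}, \cite{Dem}, an automorphism of $V$ is either a
\emph{collineation}, induced by an element of $\GL(W)$, or a
\emph{correlation}. A correlation sends each member $\Sigma$ of a flag to
$\Sigma^\perp=\{y\mid \varphi(\Sigma,y)=0\}$, for a nondegenerate bilinear
form $\varphi$ that is unique up to a scalar. This second type arises when
$n\ge 3$ and $r_i+r_{m+1-i}=n$ for all $i$. The Pl\"ucker bundles $\cL_1$,
\dots, $\cL_m$ form a basis of $\Pic(V)$ which is permuted by
automorphisms. So \eqref{eqn.constant} holds.

\subsection*{Formula}
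Let $\cB_G$ be the set of abelian subgroups of $G$ with at most two
generators.

\begin{theo}
\label{thm.flag}
For every faithful action of $G$ on the flag variety $V$,
\[
\Br_\nr(K)=\ker\Big(\rH^2(G,k^\times)/\Am(V,G)\to
\bigoplus_{A\in \cB_G}\rH^2(A,k^\times)/\Am(V,A)\Big).
\]
\end{theo}

The proof needs a fixed point lemma. The induction on isotropic vectors
below is taken from the proof of \cite[Lemma~6.6]{KT}.

\begin{lemm}
\label{lem.fixed}
Let $A\in \cB_G$ and $d=|\Am(V,A)|$. Then $A$ has generators $g$, $h$ such
that $g$ and $h^d$ have a common fixed point on $V$.
\end{lemm}

\begin{proof}
For any generators $g$, $h$, the lifts of $g$ and $h^d$ to an $A$-invariant
line bundle commute, since the obstruction class of the bundle is killed by
$d$.

Suppose that $A$ acts by collineations. Lift $g$ and $h^d$ to $a$,
$b\in \GL(W)$, with $ab=\zeta ba$. Their action on $\cL_i$ shows that
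$\zeta^{r_i}=1$, so the order $e$ of $\zeta$ divides every $r_i$. If $v$ is
a common eigenvector of $a$ and $b^e$, then $v$, $bv$, \dots, $b^{e-1}v$
have distinct $a$-eigenvalues and span an invariant subspace of dimension
$e$. Passing to the quotient and repeating, we get nested invariant
subspaces of dimensions $e$, $2e$, \dots, and thus a fixed point.

Otherwise, choose the generators so that $g$ is a correlation, with form
$\varphi$, and $h$ is a collineation. As they commute, $h$ lifts to an
isometry $b$ of $\varphi$. Define $\theta\in \GL(W)$ by
$\varphi(x,y)=\varphi(y,\theta x)$. Then $\theta$ commutes with $b$, and it
lifts $g^2$ because $\Sigma^{\perp\perp}=\theta\Sigma$. Both $\theta$ and
$b$ have finite order modulo scalars, so they are simultaneously
diagonalizable.

If $\dim W\ge 3$, they have a common eigenvector $x$ with $\varphi(x,x)=0$.
Indeed, a common eigenvector with $\varphi(x,x)\ne 0$ satisfies
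$\theta x=x$ and $bx=\pm x$. If all were of this kind, some common
eigenspace would have dimension at least $2$, and it would contain a
nonzero isotropic vector. The left and right orthogonals of $x$ agree, so
$\varphi$, $\theta$, and $b$ descend to $x^\perp/kx$. Repeating, we obtain
an $A$-invariant flag
\[ W_1\subset\dots\subset W_j\subset W_j^\perp\subset\dots\subset
W_1^\perp,\qquad \dim W_i=i,\quad \dim W_j^\perp/W_j\in\{1,2\}. \]
It has a member of every dimension between $1$ and $n-1$ other than $n/2$.
So it gives a point of $V^A$, unless $r_i=n/2$ for some $i$. In that case,
the subspaces between $W_j$ and $W_j^\perp$ sweep out an $A$-stable curve
$\PP^1\subset V$, on which the invariant bundle $\cL_i$ has degree one. The
commuting lifts of $g$ and $h^d$ have a common eigenvector in
$\rH^0(\PP^1,\cL_i)$, and its zero is a common fixed point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.flag}]
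Let $\gamma\in \rH^2(G,k^\times)$, and suppose that
$\gamma|_A\in \Am(V,A)$ for all $A\in \cB_G$. Let $h$ commute with $g$ and
stabilize a component of $V^g$, and put $A=\langle g,h\rangle$. The image
of $\gamma$ in $\Br(L^A)$ is zero, so Corollary \ref{cor.constant} for $A$
gives $[g,h]_\gamma=1$. By the same corollary for $G$, the image of
$\gamma$ in $\Br(K)$ is unramified.

Conversely, suppose that this image is unramified. For $A\in \cB_G$, take
$g$, $h$, $d$ as in Lemma \ref{lem.fixed}. Then $h^d$ stabilizes a
component of $V^g$, so $[g,h]_\gamma^d=1$. The commutator of $g$ and $h$
embeds $\rH^2(A,k^\times)$ in $k^\times$, because an abelian extension by
$k^\times$ splits. Hence the classes killed by $d$ are exactly those in the
subgroup $\Am(V,A)$ of order $d$, and $\gamma|_A\in \Am(V,A)$.
\end{proof}

If $m=1$, or if $G$ acts by collineations, then $G$ acts trivially on
$\Pic(V)$. So $\Am(V,A)$ is the restriction of $\Am(V,G)$, and we recover
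\cite[Thms.~5.1, 6.4, 6.5, 7.1]{KT}. For the remaining actions,
\cite[Thm.~7.5]{KT} is also stated with the restriction of $\Am(V,G)$. The
following example shows that this has to be replaced by $\Am(V,A)$.

\begin{exam}
Let $G=G'\rtimes \Z/2\Z$, where $\Z/2\Z$ acts on $G'=(\Z/4\Z)^2$ by
inversion. Define $\pi\colon G\to (\Z/2\Z)^2$ by reduction modulo $2$ on
$G'$, and trivially on $\Z/2\Z$. Embed $(\Z/2\Z)^2$ in
$\mathrm{O}_2/\{\pm 1\}$ using two anticommuting reflections. Tensoring
with the regular representation, we get an embedding
$G\to \mathrm{O}(W)/\{\pm1\}$, with $W=k^2\otimes k[G]$. Its class
$\gamma\in \rH^2(G,k^\times)$ is pulled back by $\pi$, and
$\gamma|_{G'}\ne 0$. Consider
\[ V=\mathrm{F}\ell(1,n-1;W)=\{(x,y)\in \PP(W)\times \PP(W)\mid
x\perp y\}. \]
Let $G$ act diagonally, with the elements outside $G'$ also exchanging the
factors. The group $\Pic(V)^G$ is generated by $\cO(1,1)$, which is
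linearized since $G$ acts linearly on $W\otimes W$. So $\Am(V,G)=0$.

Let $A\in \cB_G$. If $A\subseteq G'$, then $\gamma|_A\in \Am(V,A)$, since
$\cL_1$ is $A$-invariant. Otherwise $A\cap G'\subseteq 2G'$, so $\pi(A)$ is
cyclic and $\gamma|_A=0$. By Theorem \ref{thm.flag}, $\gamma$ is a nonzero
element of $\Br_\nr(K)$. The formula with the restriction of $\Am(V,G)$
would instead give the Bogomolov multiplier of $G$. This is zero, since $G$
is an extension of a cyclic group by an abelian normal subgroup
\cite[Lemma~4.9]{Bog}.
\end{exam}

\end{document}
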